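# Sound-Wave Resonances and the Scaling Exponents of Two-Dimensional Polar Flocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the scaling of fluctuations in the Toner and Tu theory of two-dimensional flocks with conserved density, starting from all its nonlinearities. A change of variable turns every quadratic advective term into a divergence, which explains the hyperscaling relation seen in simulations. Only sound waves traveling in nearly the same direction interact strongly, and this is incompatible with a regular fixed point having the recently proposed exponent $z=4/3$. Each narrow beam of sound obeys a stochastic Khokhlov-Zabolotskaya equation. Its symmetries give $z=7/5$, $\chi=-3/10$ and $\xi=1$ to all orders, together with the angular dependence of correlations. We verify at one loop that the fixed point exists and is attractive. Power counting shows that couplings between beams are irrelevant, provided a few special directions remain damped. We compare these results with published simulations.

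---

Thirty years after the Vicsek model [1] and the hydrodynamic theory of Toner and Tu (TT) [2], there is no agreement on how fluctuations scale in a two-dimensional (2D) flock. Three exponents are at stake: the roughness exponent $\chi$, the anisotropy exponent $\xi$, and the dynamical exponent $z$. Their 1995 values were thought exact until Toner identified further relevant nonlinearities [3]. Mahault, Ginelli and Chaté [4] then measured clearly different values (Table I). They also observed the hyperscaling relation $z=1+\xi+2\chi$, found density correlations at odds with TT theory near the direction of order, and called for a complete renormalization group (RG) treatment.

Several answers have been offered. Jentsch and Lee [5] applied the functional RG to equations lacking some of the relevant terms. Chaté and Solon [6], and Ikeda [7], proposed $\chi=-1/3$, $\xi=1$, $z=4/3$. The argument of Ref. [6] requires the deterministic dynamics of the angle to be a divergence. Chen *et al.* [8] objected that no symmetry imposes this, and concluded that no exact scaling relation can be obtained. The ensuing exchange [9] left the matter open. Ward identities and a one-loop flow have since fixed the exponents of constant-density flocks [10], but not those of the Vicsek class.

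In this Letter, we obtain all three exponents for the general equations of Ref. [8]. We first derive hyperscaling without postulating a conservation law. We then show that sound propagation, which drops out of the usual scaling relations, changes them. The resulting exponents are exact in the usual RG sense: they follow from symmetries at a fixed point, whose existence and stability we check by a one-loop calculation and power counting, not by a mathematical proof.

**Table I.** Exponents in 2D. Equal-time correlations diverge as $q^{-\zeta}$, GNF is the exponent of giant number fluctuations, and $\mu$ is defined in Eq. (13).

| | TT95 [2] | Ref. [5] | Refs. [6,7] | this work | numerics [4] |
|---|---|---|---|---|---|
| $\chi$ | $-1/5$ | $-0.325$ | $-1/3$ | $-3/10$ | $-0.31(2)$ |
| $\xi$ | $3/5$ | $0.975$ | $1$ | $1$ | $0.95(2)$ |
| $\zeta=1+\xi+2\chi$ | $6/5$ | $1.325$ | $4/3$ | $7/5$ | $1.33(2)$ |
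| $z$ | $6/5$ | $1.325$ | $4/3$ | $7/5$ | $1.33(2)$ |
| GNF | $8/5$ | $1.66$ | $5/3$ | $17/10$ | $1.67(2)$ |
| $\mu$ | $2$ | – | – | $6/5$ | $\simeq1$ |

We begin with the hydrodynamic equations. The slow fields are the density $\rho$ and the direction of order $\mathbf n=(\cos\theta,\sin\theta)$. With $\mathbf n_\perp=(-\sin\theta,\cos\theta)$, the most general equations allowed by rotations, reflections and number conservation are [8,11]

$$
\begin{aligned}
&\partial_t\rho+\nabla\cdot[J(\rho)\,\mathbf n]=O(\nabla^2),\\
&\partial_t\theta+\lambda(\rho)\,\mathbf n\cdot\nabla\theta+\sigma(\rho)\,\mathbf n_\perp\cdot\nabla\rho=f+O(\nabla^2),
\end{aligned}\tag{1}
$$

where $f$ is a white noise of variance $2\Delta$. We expand around $\rho=\rho_0$, $\theta=0$, and denote density derivatives by primes. We take $J,\sigma>0$, so that sound propagates, and consider generic coefficients, in particular $J'\neq\lambda$.

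The disputed terms are $\lambda'\delta\rho\,\partial_x\theta-\sigma\theta\,\partial_x\delta\rho$. They form a divergence only if $\sigma=-\lambda'$, as in Ref. [6]. They can, however, always be removed. Define $h(\rho)$, $H(\rho)$ and $K(\rho)$ by

$$
\frac{h'}{h}=\frac{\lambda'+\sigma}{J'-\lambda},\qquad H'=h\sigma,\qquad K=h\lambda+H-h'J,
$$

and choose the two integration constants so that $h(\rho_0)=1$ and $K(\rho_0)=0$. Then $\psi=h(\rho)\theta$ obeys

$$
\partial_t\psi+\nabla\cdot\big[(h\lambda+H)\,\theta\,\mathbf n+H\,\mathbf n_\perp\big]=K\,\theta\,\nabla\cdot\mathbf n+hf+O(\nabla^2).\tag{2}
$$

To check this identity, insert Eqs. (1) in its left side and use $\nabla\cdot\mathbf n_\perp=-\mathbf n\cdot\nabla\theta$. The terms in $\mathbf n\cdot\nabla\theta$ and $\mathbf n_\perp\cdot\nabla\rho$ cancel. The coefficient of $\theta\,\mathbf n\cdot\nabla\rho$ is $(h\lambda)'+h\sigma-h'J'=0$, and that of $\theta\,\nabla\cdot\mathbf n$ is $K$.

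Since $K(\rho_0)=0$, the first term on the right of Eq. (2) is cubic. The nonconservative quadratic vertex is therefore a redundant operator in Wegner's sense [12]. That the bare angle may be the wrong variable was suggested in Ref. [6], but Eq. (2) needs no relation between $\sigma$ and $\lambda$.

Three kinds of terms that are not divergences remain: $\delta\rho\,\theta\,\partial_y\theta$, quadratic terms with two gradients, and $\delta\rho f$. For $\xi=1$ their scaling dimensions are $z-1+2\chi$, $z-2+\chi$ and $\chi$. All three are negative, both for the measured exponents and for those found below. Divergences cannot generate noise at zero wavenumber, so $\Delta$ is renormalized only by a finite amount, and

$$
z=1+\xi+2\chi=\zeta.\tag{3}
$$

Thus $\theta$ need not obey a conservation law [8], and hyperscaling holds nonetheless [4,6].

We next consider sound. Let

$$
w=\tfrac12(J'+\lambda),\qquad c_\parallel=\tfrac12(J'-\lambda),\qquad c_\perp=\sqrt{J\sigma}.
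$$

In the coordinates $\mathbf X=(X,Y)=\big((x-wt)/c_\parallel,\;y/c_\perp\big)$, the field $\mathbf u=(\sqrt{\sigma/J}\,\delta\rho,\;\psi)$ obeys

$$
\partial_t\mathbf u+\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_X\mathbf u+\begin{pmatrix}0&1\\1&0\end{pmatrix}\partial_Y\mathbf u+\nabla\cdot\mathsf Q(\mathbf u,\mathbf u)=\begin{pmatrix}0\\f\end{pmatrix}+\dots\tag{4}
$$

with a quadratic current $\mathsf Q$. We label a wave by its direction of travel $\mathbf m_\alpha=(\cos\alpha,\sin\alpha)$ and a signed wavenumber $p$. It has wavevector $p\,\mathbf m_\alpha$, frequency $p$, and polarization $\mathbf e_\alpha=(\cos\frac\alpha2,\sin\frac\alpha2)$. The two TT sound modes at a given wavevector are $(p,\alpha)$ and $(-p,\alpha+\pi)$. The amplitude $a(p,\alpha)$ receives noise of strength

$$
\Delta_\alpha=\frac{\Delta\sin^2(\alpha/2)}{|c_\parallel|c_\perp}.
$$

Wave 1 couples to waves 2 and 3 when $p_1\mathbf m_1=p_2\mathbf m_2+p_3\mathbf m_3$, through a vertex $V_{1|23}$ proportional to $p_1$. Let $\vartheta$ be the angle between $\mathbf m_1$ and $\mathbf m_2$, and let $\Omega=p_2+p_3-p_1$ be the detuning. Squaring $p_3\mathbf m_3=p_1\mathbf m_1-p_2\mathbf m_2$ gives

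$$
\Omega\,(p_3+p_1-p_2)=4p_1p_2\sin^2(\vartheta/2).
$$

Since $|p_3|\le|p_1|+|p_2|$, it follows that

$$
|\Omega|\ge\min(|p_1|,|p_2|)\,\sin^2(\vartheta/2).\tag{5}
$$

Only collinear waves resonate, as is well known in acoustic turbulence [13]. Reference [6] used detuning to decouple the two sound branches. Equation (5) shows that it also separates different directions within one branch.

This excludes a regular fixed point with $z=4/3$. Let $T=\langle a_1^*a_2a_3\rangle$. Up to negligible diffusive terms, stationarity of the second and third moments requires

$$
\Delta_{\alpha_1}=-\,\mathrm{Im}\!\int V_{1|23}\,T,\qquad \Omega\,T=\sum\int V\,\langle aaaa\rangle,\tag{6}
$$

where the last expression collects the action of the vertex on each of the three legs. Suppose that these moments scale isotropically with exponent $\chi$, with integrable scaling functions. Then $T\sim p^{-4-3\chi}$, and the first equation indeed gives $\chi=-1/3$. But the left side of the second equation scales as $p^{-3-3\chi}$, while its right side scales as $p^{-3-4\chi}$, which is smaller by $p^{1/3}$. The scaling function of $T$ must therefore vanish wherever $\Omega\ne0$, that is, almost everywhere. This contradicts the first equation.

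The only escape would be a scaling function with a delta peak on collinear triads, describing infinitely long straight fronts. We now show that a consistent solution exists in which the peak has a finite width that shrinks with $p$.

A wave with damping rate $\Gamma$ tolerates a detuning of order $\Gamma$. By Eq. (5), it interacts strongly with a beam of aperture $\varphi=(\Gamma/|p|)^{1/2}$, which vanishes at large scales when $z>1$. To describe one beam, we set

$$
s=\mathbf m_\alpha\cdot\mathbf X-t,\qquad r=\mathbf m_{\alpha+\pi/2}\cdot\mathbf X,\qquad \mathbf u=A\,\mathbf e_\alpha+B\,\mathbf e_{\alpha+\pi}.
$$

The linear part of Eq. (4) has exactly the two components $\partial_tA+\partial_rB$ and $\partial_tB-2\partial_sB+\partial_rA$. For fields that evolve slowly in this frame, the leading terms are

$$
\partial_tA+gA\,\partial_sA+\partial_rB=\nu\,\partial_s^2A+f_\alpha,\qquad \partial_sB=\tfrac12\,\partial_rA.\tag{7}
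$$

This is the Khokhlov-Zabolotskaya equation of nonlinear acoustics [14], with a viscosity $\nu$ and a white noise of variance $2\Delta_\alpha$. All quadratic nonlinearities of Eqs. (1) merge into the single coefficient $g=\cos(\alpha/2)\,P(\cos\alpha)$. The polynomial $P$ is given in Sec. S1 of the Supplemental Material, where the omitted terms are also shown to be irrelevant. The reduction parallels that of one-dimensional sound to the noisy Burgers equation [15].

Equation (7) has two exact statistical symmetries, a Galilean boost and a tilt of the beam:

$$
\begin{aligned}
&A\to A(s-gUt,\,r,\,t)+U, && B\to B,\\
&A\to A(s+vr-\tfrac12v^2t,\;r-vt,\;t), && B\to B+\tfrac12vA.
\end{aligned}
$$

In each line the fields on the right share the same shifted arguments. Both symmetries are classical for the deterministic equation, and the tilt resembles the sheared boost of Ref. [10]. Let $R_U$ be the full response function in a uniform background $U$, and $p_r$ the wavenumber along $r$. The symmetries imply the Ward identity

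$$
R_U(p,p_r,\omega)=R_0\big(p,\;0,\;\omega-gUp-p_r^2/2p\big).\tag{8}
$$

Hence neither $g$ (as in Ref. [16]) nor the diffraction coefficient $\frac12$ is renormalized. The vertex is an $s$-derivative, so $\Delta_\alpha$ is not renormalized either. Under $s\to bs$, $r\to b^{\xi_A}r$, $t\to b^zt$, $A\to b^{\chi_A}A$, these three facts give

$$
z+\chi_A=1,\qquad 2\xi_A=1+z,\qquad z=1+\xi_A+2\chi_A,
$$

and therefore

$$
z=\tfrac75,\qquad \xi_A=\tfrac65,\qquad \chi_A=-\tfrac25.\tag{9}
$$

To see that this fixed point is reached, note that by Eq. (8) and its analog for correlations, the equal-time spectrum $C_p$ of $A$ does not depend on $p_r$. Define a running viscosity by $C_p=\Delta_\alpha/(\nu_Rp^2)$. The only dimensionless coupling, $\hat g=g^2\Delta_\alpha\nu_R^{-5/2}|p|^{-3/2}$, flows with $l=\ln(1/|p|)$ as

$$
\frac{d\hat g}{dl}=\hat g\Big(\frac32-\frac52\eta\Big),\qquad \eta\equiv\frac{d\ln\nu_R}{dl}=\frac32\,I(2)\,\hat g+O(\hat g^2).\tag{10}
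$$

We show in Sec. S2 that the one-loop integral $I(2)$ is finite and positive. The Gaussian fixed point is unstable, and at this order there is exactly one other, which is attractive. Higher orders would move it but cannot change $z=2-\eta=7/5$.

At the fixed point $\nu$ drops out, and $g$ and $\Delta_\alpha$ can be scaled away. Every sound peak then has the same universal shape $\Phi$. For $p>0$,

$$
\begin{gathered}
\langle|a(p,\alpha,\omega)|^2\rangle=\frac{\Delta_\alpha}{\Gamma_\alpha^2}\,\Phi\Big(\frac{\omega-p}{\Gamma_\alpha}\Big),\\
\Gamma_\alpha=(g^2\Delta_\alpha)^{2/5}p^{7/5}=\left[\frac{\Delta\sin^2\!\alpha\;P(\cos\alpha)^2}{4|c_\parallel|c_\perp}\right]^{2/5}p^{7/5}.
\end{gathered}\tag{11}
$$

We return to physical wavevectors through $p\,\mathbf m_\alpha=(c_\parallel q_\parallel,c_\perp q_\perp)$ and add the two modes. As $q\to0$ in a fixed generic direction,

$$
\begin{aligned}
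\langle|\theta(\mathbf q)|^2\rangle&\simeq\mathcal C\Delta\left[\frac{\sin^4(\alpha/2)}{\Gamma_\alpha}+\frac{\cos^4(\alpha/2)}{\Gamma_{\alpha+\pi}}\right],\\
\langle|\delta\rho(\mathbf q)|^2\rangle&\simeq\mathcal C\Delta\,\frac{J\sin^2\alpha}{4\sigma}\left[\frac1{\Gamma_\alpha}+\frac1{\Gamma_{\alpha+\pi}}\right].
\end{aligned}\tag{12}
$$

Here $\mathcal C=\int\Phi/2\pi$ is a universal number, and the hydrodynamic coefficients take their large-scale values.

Both spectra are homogeneous of degree $-7/5$. Thus $\xi=1$, $\zeta=7/5$ and $\chi=(\zeta-2)/2=-3/10$, and the number variance grows with exponent $1+\zeta/2=17/10$. Order is long-ranged and Eq. (3) holds. The relation $z+\chi=1$ holds for one beam but fails for the flock. At scale $b$ the flock is a sum of $\varphi^{-1}\sim b^{1/5}$ independent beams, so that $\chi=\chi_A+1/10$.

At small angles to the direction of order, Eqs. (11) and (12) give

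$$
\langle|\delta\rho(\mathbf q)|^2\rangle\propto q_\perp^{\mu}\,q_\parallel^{-\mu-\zeta},\qquad \mu=\tfrac65.\tag{13}
$$

It remains to check that different beams decouple. Take damping rates $k^z$ and spectra $k^{-z}$, leaving $1<z<2$ free for the moment. Using Eq. (5), we show in Sec. S3 that waves at angles larger than $\vartheta$ contribute to the dressed one-loop self-energy at most a constant times

$$
p^2\!\int_\vartheta^\pi\! d\vartheta'\!\int_0^\infty\!\frac{k^{1-z}\,dk}{\max(k,p)^z+\min(k,p)\,\vartheta'^2}=p^{(7-3z)/2}\int_{\vartheta/\varphi}^{\pi/\varphi}\!F(\tau)\,d\tau,\tag{14}
$$

where $\varphi=p^{(z-1)/2}$ and

$$
F(\tau)=\int_0^\infty\frac{x^{1-z}\,dx}{\max(x,1)^z+\min(x,1)\,\tau^2}.
$$

This function is bounded. At large $\tau$, the region $x<1$ gives $\tau^{2z-4}$ and the region $x>1$ gives $\tau^{4/z-4}$. So $F$ is integrable precisely when $4/3<z<3/2$.

The value $7/5$ lies inside this window and solves $z=(7-3z)/2$. At this value, all waves beyond the angle $\vartheta$ contribute only a fraction $O\big((\varphi/\vartheta)^{1/7}\big)$ of $\Gamma$. At fixed $\vartheta$ this fraction vanishes as $p^{1/35}$. The same powers follow from the scaling of fully interacting beams (Sec. S3). For $z=4/3$, by contrast, Eq. (14) is at most of order $p^{3/2}\ln(1/p)$, too small to sustain the assumed damping.

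The amplitude in Eq. (11) vanishes in finitely many special directions: along the axis of order, and at any zeros of $P$. Equations (11)–(13) fail in cones around them, which close as $q\to0$. We have not determined the scaling inside these cones. In Sec. S4 we show that they do not affect the other directions if their waves are damped faster than $q^{5/3}$. Other beams induce rates of order $q^{10/7}$ there, which is enough. We assume that these rates are dampings and not growth rates.

We now compare with published data. Our values of $\chi$ and of the GNF exponent lie within 0.5 and 1.5 quoted errors of those of Ref. [4]. Equation (13) has the form inferred empirically in that work, where $\mu\simeq1$ and a longitudinal decay exponent of $2.4$ were measured. We obtain $1.2$ and $2.6$, whereas the TT scaling form gives $2$ and $3.4$. This agreement is only indicative, since the special cone closes slowly.

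On the other hand, the transverse estimate $z=\zeta=1.33(2)$ of Ref. [4] is 3.5 quoted errors below $7/5$, and Ref. [6] reports $z=1.30(6)$. We attribute the difference to a slow crossover. Between the crossover length $\simeq100$ and the largest size $8000$ of Ref. [4], the aperture $\varphi$ shrinks only by a factor $2.4$. As a rough estimate, equating $\Gamma$ to Eq. (14) with $\vartheta=0$ gives a local exponent

$$
z_{\rm eff}=\frac{7+\kappa}{5+\kappa},
$$

where $\kappa$ is the logarithmic slope of $\int_0^\tau F$ at $\tau=\pi/\varphi$. This slope is $1$ for wide beams, giving $z_{\rm eff}=4/3$, and it decays only as $\varphi^{1/7}$. On this reading, $4/3$ is the exponent seen while sound peaks are still broad.

In summary, the general TT equations in 2D hide an approximate conservation law, which protects the noise, and they split at large scales into independent beams of sound. The symmetries of a beam then fix $z=7/5$, $\chi=-3/10$ and $\xi=1$, and determine the equal-time correlations up to one universal number. Equations (2), (5) and (8) are exact. The exponents rest on two further assumptions: that the fixed point of Eq. (10) survives beyond one loop, and that the special directions are stable. Like earlier theories, ours ignores defects and the possible metastability of the ordered phase [17]. It does not cover three dimensions, where the beam coupling is only marginal.

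Since the two candidate values of $z$ are close, other tests should be more decisive than larger Vicsek simulations. Equation (7) can be integrated directly. In a flock, three-wave correlations should concentrate on collinear triads within an angle $(\Gamma/p)^{1/2}$, and the apparent $z$ should rise as the sound peaks get sharper.

## Supplemental Material

**S1. The beam equation.** In a uniform state $(\rho,\theta)$, Eqs. (1) give the frequencies

$$
\omega=w\,\mathbf q\cdot\mathbf n\pm\big[c_\parallel^2(\mathbf q\cdot\mathbf n)^2+c_\perp^2(\mathbf q\cdot\mathbf n_\perp)^2\big]^{1/2}.
$$

By first-order perturbation theory, $gp$ is the derivative of this eigenvalue along its own eigenvector. It is unchanged by the substitution $\theta\to\psi$, which is the identity at linear order. Thus

$$
gp=\Big[\sqrt{J/\sigma}\,\cos\tfrac\alpha2\;\partial_\rho+\sin\tfrac\alpha2\;\partial_\theta\Big]\omega,
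$$

where, at $\theta=0$,

$$
\partial_\rho\omega=w'q_\parallel+\frac{c_\parallel c_\parallel'q_\parallel^2+c_\perp c_\perp'q_\perp^2}{p},\qquad
\partial_\theta\omega=wq_\perp+\frac{(c_\parallel^2-c_\perp^2)q_\parallel q_\perp}{p}.
$$

Using $\sin\frac\alpha2\sin\alpha=(1-\cos\alpha)\cos\frac\alpha2$, we obtain $g=\cos\frac\alpha2\,P(\cos\alpha)$ with

$$
P(x)=\sqrt{\frac J\sigma}\left[\frac{w'x+c_\parallel'x^2}{c_\parallel}+\frac{c_\perp'}{c_\perp}(1-x^2)\right]+(1-x)\left[\frac w{c_\perp}+\frac{c_\parallel^2-c_\perp^2}{c_\parallel c_\perp}\,x\right].
$$

To order the remaining terms, let $\epsilon=b^{-1/5}$. Equation (9) assigns

$$
A\sim\epsilon^2,\quad B\sim\epsilon^3,\quad \partial_s\sim\epsilon^5,\quad \partial_r\sim\epsilon^6,\quad \partial_t\sim\epsilon^7,\quad f\sim\epsilon^9.
$$

In the equation for $A$, the inviscid terms of Eq. (7) are all of order $\epsilon^9$. The other terms are smaller:

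| terms | order (at most) |
|---|---|
| $\partial_rA^2$, $\partial_s(AB)$ and other quadratic terms | $\epsilon^{10}$ |
| cubic terms, multiplicative noise | $\epsilon^{11}$ |
| diffusion | $\epsilon^{12}$ |
| conserved density noise | $\epsilon^{14}$ |

In the equation for $B$, the retained terms are of order $\epsilon^8$. The noise and $\partial_sA^2$ are of order $\epsilon^9$, and $\partial_tB$ is of order $\epsilon^{10}$. Every omitted term is thus irrelevant. We keep $\nu$ only as a regulator that respects both symmetries.

**S2. One beam at one loop.** By the tilt symmetry we may take the external wavevector to be $(p,0)$, with $p>0$. The internal ones are $(k,k_r)$ and $(k',-k_r)$, with $k'=p-k$, so that $\Omega=pk_r^2/(2kk')$. Let $G=\Gamma_p+\Gamma_k+\Gamma_{k'}$. To first order in $g$, the stationary third moment is

$$
T=ig\,\frac{p\,C_kC_{k'}-(kC_{k'}+k'C_k)\,C_p}{G+i\Omega}.
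$$

The transverse integral is

$$
\mathrm{Re}\int\frac{dk_r}{2\pi}\,\frac1{G+i\Omega}=\frac12\sqrt{\frac{|kk'|}{pG}}.
$$

With $V=gp/2$, the balance equation for the second moment becomes

$$
\Delta_\alpha=\nu p^2C_p+\frac{g^2p}{8\pi}\int dk\,\sqrt{\frac{|kk'|}{pG}}\;\big[(kC_{k'}+k'C_k)C_p-p\,C_kC_{k'}\big].\tag{S1}
$$

For $\Gamma_k=\gamma|k|^z$ and $C_k=\Delta_\alpha/\Gamma_k$, the last term equals $g^2\Delta_\alpha^2\gamma^{-5/2}p^{(7-5z)/2}I(z)$, where

$$
I(z)=\frac1{8\pi}\int_{-\infty}^{\infty} dk\;|kk'|^{1/2-z}\,\frac{k|k|^z+k'|k'|^z-1}{(1+|k|^z+|k'|^z)^{1/2}},\qquad k'=1-k.
$$

We map the regions $k>1$ and $k'>1$ onto $(0,1)$ by $k=1/x$ and $k'=1/x$, a Zakharov transformation [18]. With $j=(5z-9)/2$, this gives

$$
\begin{gathered}
I(z)=\frac1{8\pi}\int_0^1W(x)\,\big[x^j+(1-x)^j-1\big]\,dx,\\
W(x)=\frac{[x(1-x)]^{1/2-z}\,\big[1-x^{1+z}-(1-x)^{1+z}\big]}{\big[1+x^z+(1-x)^z\big]^{1/2}}.
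\end{gathered}
$$

The weight $W$ is positive and behaves as $x^{3/2-z}$ near $0$. The bracket multiplying it is positive for $j<1$. Hence $0<I(z)<\infty$ for $4/3<z<11/5$.

With bare propagators ($z=2$, $\gamma=\nu$), Eq. (S1) gives $\nu_R=\nu[1+I(2)\hat g+\dots]$, which yields Eq. (10). One can also read Eq. (S1) as a self-consistent closure at $\nu=0$. It then has the cutoff-free solution $z=7/5$, with $\gamma^{5/2}=I(7/5)\,g^2\Delta_\alpha>0$.

**S3. Couplings between beams.** With dressed propagators, the one-loop self-energy of wave 1 is, up to a numerical factor,

$$
\Sigma=\int\frac{V_{1|23}\,\big(V_{3|1\bar2}\,C_2+V_{2|1\bar3}\,C_3\big)}{\Gamma_1+\Gamma_2+\Gamma_3+i\Omega},
$$

where a bar reverses the sign of a wavenumber. We set $p=|p_1|$ and order the legs so that $k=|p_2|\le|p_3|$. Thanks to Eq. (2), each vertex is the wavenumber of its first leg times a smooth function of the angles. There are three regions.

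(i) For $k\lesssim p$, the numerator is $O(p^2k^{-z})$.

(ii) For $k\gg p$ with $p_3\simeq-p_2$ and $\alpha_3\simeq\alpha_2$, the two terms in parentheses cancel at leading order, because $p_2+p_3=O(p)$ and $\alpha_3-\alpha_2=O(p/k)$. The numerator is again $O(p^2k^{-z})$.

(iii) For $k\gg p$ with $p_3\simeq p_2$ and $\alpha_3\simeq\alpha_2+\pi$, one has $|\Omega|\simeq2k$. The term linear in $p$ is a finite shift of the sound velocities, already included in their large-scale values. The remainder is of order $p^2\int_p^\infty k^{-z}dk\sim p^{3-z}$, which at $z=7/5$ is the negligible amount $\varphi\Gamma$.

Inserting Eq. (5) in regions (i) and (ii) gives Eq. (14).

The two tails of $F$ can also be obtained without expanding in the coupling within a beam. We need only the dimensions of $A$ and of its current $gA^2/2$. The latter is fixed by the equation of motion (7).

*Advection.* Waves at angle $\vartheta$ shift the speed of wave 1 coherently over a time $t$ if $k\lesssim1/(t\vartheta^2)$. Their variance is $\vartheta k^{2-z}$, so they produce a phase variance $p^2t^z\vartheta^{2z-3}$. At $t=1/\Gamma$ this equals $(\varphi/\vartheta)^{1/5}$.

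*Strain.* Wave 1, with amplitude $U$, strains the waves at angle $\vartheta$ at a rate $pU$. In their frame the strain oscillates at frequency $\Omega\sim p\vartheta^2$. Their current responds with a delay, as in Akhiezer damping [19]. By scale invariance, the delayed part is $pU/\Omega$ times the variance $\vartheta\,\Omega^{(2-z)/z}$ of the waves that relax more slowly than $\Omega$. The resulting rate is

$$
p^2\vartheta\,\Omega^{2/z-2}=\Gamma\,(\varphi/\vartheta)^{1/7}.
$$

For $\vartheta\sim1$ this is $p^{10/7}$.

*Noise.* The same current fluctuates at frequency $\Omega$, mainly through waves with $k\sim\Omega^{1/z}$. It adds a noise of strength $p^2\vartheta\,k^{2-3z}=(\varphi/\vartheta)^{15/7}$.

All three effects become negligible at fixed $\vartheta$ as $p\to0$.

**S4. Special directions.** Let $\delta$ be the angular distance to a zero of $g^2\Delta_\alpha$, which is generically a double zero. Equation (11) gives $\Gamma\sim|\delta|^{4/5}k^{7/5}$ and $C\lesssim1/\Gamma$. This must fail once $|\delta|$ is smaller than the aperture $(\Gamma/k)^{1/2}$, which happens at $\Gamma\sim k^{5/3}$. The rates of order $k^{10/7}$ found in Sec. S3 take over well before that point. Our stability assumption is

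$$
\Gamma\gtrsim\max\big(|\delta|^{4/5}k^{7/5},\;k^{z_0}\big)\qquad\text{for some }\tfrac75<z_0<\tfrac53 .
$$

Advection by these cones involves $\int d\delta\,|\delta|^{-4/5}$, which converges, so the estimate of Sec. S3 is unchanged.

In the strain term, contributions from $\partial_\delta C$ are odd in $\delta$ and cancel at leading order. What remains is bounded by $p^2\int d^2k/[\Gamma(\Gamma+p)]$. The region where $\Gamma<E$ has area at most of order

$$
\mathcal A(E)=\int d\delta\,\min\big(E^{10/7}|\delta|^{-8/7},\;E^{2/z_0}\big)\sim E^{5/4+1/(4z_0)}.
$$

This exponent lies between 1 and 2, so the strain term is $O(\mathcal A(p))$. It is negligible against $p^{7/5}$ whenever $z_0<5/3$. For example, $z_0=10/7$ gives $p^{57/40}$. The noise added by the cones is $O(\mathcal A(p)/p)$ and vanishes as well.
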